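\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Well-posedness and non-uniqueness for the Boussinesq system]{Sharp well-posedness and non-uniqueness for the classical Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical Boussinesq system has global weak solutions of finite entropy (Schonbek), and for positive initial depth it is unconditionally globally well-posed in $H^s\times H^{s+1}$, $s>\frac12$ (Molinet, Talhouk and Zaiter). We first extend global well-posedness to the data in $L^2\times H^1$ whose depth is nonnegative and bounded and whose velocity slope is bounded from below. We then show that entropic solutions are not unique in general: one datum, which lies in $H^s\times H^{s+1}$ for all $s<\frac12$, gives rise to a continuum of solutions that keep this regularity, conserve the entropy and are strong limits of smooth solutions. At $s=\frac12$ uniqueness holds but existence fails, so the range $s>\frac12$ is optimal. Finally, we prove that an arbitrarily small negative depth can cause blow-up in finite time.
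\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem for the classical Boussinesq system
\begin{equation}\label{B}
\left\{\begin{array}{lcl}
\zeta_t+u_x+(u\zeta)_x&=&0,\\
u_t+\zeta_x+uu_x-u_{xxt}&=&0,
\end{array}\right.\qquad x\in\R,
\end{equation}
also called the Amick--Schonbek system. It is the case $a=b=c=0$, $d=1$ of the four parameter family of long wave models of Bona, Chen and Saut \cite{BCS}. The unknown $u$ is the horizontal velocity and $w=1+\zeta$ is the depth of the fluid.

Schonbek \cite{Sch} discovered that \eqref{B} inherits an entropy from the shallow water equations, namely
\[
\cE(\zeta,u)=\frac12|u|_{H^1}^2+\int_\R\sigma_0(1+\zeta)\,dx,\qquad \sigma_0(w)=w\ln w-w+1,
\]
with $\sigma_0(w)=+\infty$ for $w<0$. She deduced the existence of global weak solutions for data of finite entropy. Amick \cite{Ami} proved regularity and uniqueness for smooth data. The best well-posedness result is due to Molinet, Talhouk and Zaiter \cite{MTZ}. They studied the regularized system
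\begin{equation}\label{Be}
\left\{\begin{array}{lcl}
\zeta_t+u_x+(u\zeta)_x+\epsilon g_\lambda(\zeta)&=&0,\\
u_t+\zeta_x+uu_x-u_{xxt}&=&0,
\end{array}\right.\qquad \epsilon\ge0,\quad\lambda\in\,]0,2],
\end{equation}
where $g_\lambda$ is the Fourier multiplier by $|\xi|^\lambda$. Under the non-cavitation condition $1+\zeta_0>0$, they proved unconditional global well-posedness in
\[
\cH^s:=H^s(\R)\times H^{s+1}(\R),\qquad s>1/2,
\]
and strong convergence as $\epsilon\to0$. Molinet and Talhouk \cite{MT} obtained the same range of $s$ over a slightly varying bottom. Ill-posedness results for other members of the four parameter family are given in \cite{KM}. In their survey \cite{KS}, Klein and Saut conjecture, on numerical grounds, that solutions can blow up when the non-cavitation condition fails.

These works leave open whether Schonbek's solutions are unique, whether the exponent $1/2$ can be lowered, and whether the sign condition on the depth is needed. We answer these three questions, and we enlarge the class of data for which the problem is globally well-posed.

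\subsection{Statement of the main results}

\begin{definition}\label{defsol}
A solution of \eqref{Be} on $[0,T]$ is a pair $(\zeta,u)\in L^\infty(]0,T[;(L^1+L^2)\times H^1)$ that satisfies \eqref{Be} in the sense of distributions. It is entropic if $\cE(\zeta(t),u(t))$ is bounded on $[0,T]$.
\end{definition}

\begin{remark}
For any solution, $(\zeta_t,u_t)\in L^\infty(]0,T[;H^{-3}\times L^2)$. Hence its value at each time, and in particular its initial datum $(\zeta_0,u_0)$, is well defined.
\end{remark}

\begin{definition}
Let $s\ge0$. System \eqref{B} is unconditionally globally well-posed in $\cH^s$ if each datum in $\cH^s$ with $\inf(1+\zeta_0)>0$ has a solution in $C(\R_+;\cH^s)$ which, for every $T>0$, is unique in $L^\infty(]0,T[;\cH^s)$ and depends continuously on the datum in $C([0,T];\cH^s)$.
\end{definition}

For $R\ge1$ we set
\[
\mathcal D_R=\{(\zeta_0,u_0)\in L^2\times H^1:\ 0\le 1+\zeta_0\le R\ \text{ and }\ u_0'\ge-R\ \text{ a.e.}\}.
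\]
Every datum considered in the global theorem of \cite{MTZ} lies in some $\mathcal D_R$. These sets also contain data with discontinuous depth, dry regions and non-Lipschitz velocity.

\begin{theorem}\label{thGWP}
Let $\epsilon\ge0$, $\lambda\in\,]0,2]$, $(\zeta_0,u_0)\in\mathcal D_R$ and $\cE_0=\cE(\zeta_0,u_0)$.
\begin{enumerate}
\item System \eqref{Be} has a global solution with this datum such that $\cE(\zeta(t),u(t))\le\cE_0$ and
\begin{equation}\label{bounds}
u_x\ge-R-(2+\cE_0)t,\qquad 0\le1+\zeta\le R\,e^{Rt+(2+\cE_0)t^2/2}.
\end{equation}
On any $[0,T]$ it is the only solution with $1+\zeta\ge0$, hence the only entropic solution. If the datum lies in $\cH^s$ with $s>1/2$, the solution lies in $C(\R_+;\cH^s)$.
\item For $\epsilon=0$ this solution belongs to $C(\R_+;L^2\times H^1)$ and conserves $\cE$. If $(\zeta_{0,n},u_{0,n})\in\mathcal D_R$ tends to $(\zeta_0,u_0)$ in $L^2\times H^1$, $0\le\epsilon_n\to0$ and $\lambda_n\in\,]0,2]$, then the corresponding solutions of \eqref{Be} converge to it in $L^2\times H^1$, uniformly on bounded time intervals.
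\end{enumerate}
\end{theorem}

Our main result is that uniqueness is lost when the depth is allowed to be unbounded, even very mildly.

\begin{theorem}\label{thNU}
There exist $T>0$ and a compactly supported datum $(\zeta_0,u_0)\in\bigcap_{s<1/2}\cH^s$, smooth outside the origin, with $\zeta_0\ge0$ and $u_0'$ bounded from below, from which emanates a continuum of distinct solutions of \eqref{B} on $[0,T]$. Each of them
\begin{enumerate}
\item belongs to $C([0,T];\cH^s)$ for all $s<1/2$, satisfies $1+\zeta>0$ a.e.\ and conserves $\cE$;
\item is the limit in all these spaces of smooth solutions of \eqref{B} with positive depth.
\end{enumerate}
Two of these solutions differ on every interval $[0,T']$, $0<T'\le T$. For any given $s<1/2$, the datum can be chosen arbitrarily small in $\cH^s$.
\end{theorem}

Thus neither an entropy condition nor approximation by smooth solutions selects a solution, and the smooth flow-map has no continuous extension to $\cH^s$ for $s<1/2$. The datum lies in $L^q\times W^{1,q}$ for all $q<\infty$, so the upper bound on the depth in Theorem \ref{thGWP} cannot be replaced by any $L^q$ bound. At the endpoint the failure is of a different kind.

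\begin{theorem}\label{thEnd}
Two solutions of \eqref{B} in $L^\infty(]0,T[;\cH^{1/2})$ with the same datum coincide. However, there exist arbitrarily small $u_0\in H^{3/2}(\R)$ such that, for every $T>0$, no solution in $L^\infty(]0,T[;\cH^{1/2})$ has the datum $(0,u_0)$.
\end{theorem}

Together with \cite{MTZ}, these two theorems settle the problem in the Sobolev scale.

\begin{corollary}
Let $s\ge0$. System \eqref{B} is unconditionally globally well-posed in $\cH^s$ if and only if $s>1/2$. Uniqueness holds in $L^\infty(]0,T[;\cH^s)$ if and only if $s\ge1/2$.
\end{corollary}

The last result proves Conjecture II of \cite{KS}. With Theorem \ref{thGWP}, it shows that the sharp lower bound on the depth for global regularity is $1+\zeta_0\ge0$.

\begin{theorem}\label{thBU}
Let $(\zeta_0,u_0)\in\cH^2$ with $\zeta_0$ even, $u_0$ odd and $u_0'(0)\le0$. If
\[
d:=-(1+\zeta_0(0))-\frac12\int_\R(1+\zeta_0)_-\,dx>0,
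\]
then the lifespan of the solution of \eqref{B} in $\cH^2$ is at most $\pi/\sqrt{2d}$. In particular, for $A\in\R$, the smooth solution emanating from $(-Ae^{-x^2},0)$ is global if and only if $A\le1$.
\end{theorem}

The mechanism behind Theorem \ref{thNU} is the following. Near the origin we place narrow bumps of fluid of rapidly decreasing masses. The $j$-th bump is balanced on a strongly repelling trajectory, so that a tiny push decides whether it leaves to the left or to the right. The equation for $u$ is nonlocal, and a bump that leaves to the right pushes all the larger bumps to the right. We choose the parameters so that the $(j+1)$-th bump tips the $j$-th one, in a time that is summable in $j$. An arbitrarily small change of the datum then has an effect of fixed size.

The lower bound on $u_x$, which we use throughout, is due to Amick \cite{Ami} (see also \cite{MTZ}). That an instability repeated at all scales can destroy uniqueness is an idea of Jia and \v Sver\'ak \cite{JS} and Vishik \cite{Vis}, who work with unstable self-similar solutions. The uniqueness part of Theorem \ref{thEnd} is Yudovich's argument \cite{Yud}. Its second part uses a large strain at a symmetric stagnation point, as Bourgain and Li \cite{BL} do for the Euler equations. Restriction to the center of symmetry, as in the proof of Theorem \ref{thBU}, was used by Bae and Granero-Belinch\'on \cite{BG} for the Serre--Green--Naghdi equations; they also give a conditional blow-up result for other Boussinesq systems.

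\section{Notations and preliminaries}

\subsection{Notations}
The norm of a space $X$ is written $|\cdot|_X$, and $w$ always stands for $1+\zeta$. We fix an even function $\chi\in C_c^\infty(]-2,2[)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. We denote by $K=\frac12e^{-|x|}$ the kernel of $(1-\partial_x^2)^{-1}$. The second equation of \eqref{Be} then gives
\begin{equation}\label{P}
u_t=-P_x,\qquad u_{xt}=w+\frac{u^2}2-P,\qquad\text{where}\quad P=K*\Bigl(w+\frac{u^2}2\Bigr).
\end{equation}

\subsection{Some preliminary results}
We use the following part of \cite{MTZ}.

\begin{theorem}[\cite{MTZ}]\label{thMTZ}
Let $s>1/2$, $\epsilon\ge0$ and $\lambda\in\,]0,2]$. System \eqref{Be} is unconditionally locally well-posed in $\cH^s$, and a solution can be continued as long as $|\zeta|_{L^\infty}+|u_x|_{L^\infty}$ stays bounded. If $1+\zeta_0>0$, the solution is global, $w\ge0$, and $\cE(\zeta(t),u(t))\le\cE(\zeta_0,u_0)$.
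\end{theorem}

For $z\ge-1$ and $w\ge0$ one has
\begin{equation}\label{sigma}
c\min(z^2,|z|)\le\sigma_0(1+z)\le z^2,\qquad w\le2+\sigma_0(w).
\end{equation}
In particular $\cE$ is continuous on $\cH^0\cap\{w\ge0\}$. If the entropy of a solution stays below $\cE_0$, then \eqref{P} and \eqref{sigma} give
\begin{equation}\label{amick}
|u_t|=|P_x|\le P\le2+\cE_0,\qquad u_x\ge u_0'-(2+\cE_0)t.
\end{equation}
Smooth solutions of \eqref{B} with $w>0$ satisfy the conservation law
\begin{equation}\label{local}
\partial_t\Bigl(\frac{u^2+u_x^2}2+\sigma_0(w)\Bigr)+\partial_x\Bigl(u\sigma_0(w)+u\zeta+\frac{u^3}3-uu_{xt}\Bigr)=0.
\end{equation}
If $(\zeta,u)$ and $(\tilde\zeta,\tilde u)$ are two solutions and $\phi$ is a bounded primitive of $\tilde\zeta-\zeta$, then $v=\tilde u-u$ satisfies
\begin{equation}\label{v}
v_t=\phi-K*\phi-K'*(\bar uv),\qquad\bar u=\tfrac12(u+\tilde u).
\end{equation}
Finally we need the compactness argument of \cite{Sch,MTZ}, which is recalled in the Appendix.

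\begin{proposition}\label{compact}
Let $(\zeta_n,u_n)$ be solutions of \eqref{Be} on $[0,T]$ with uniformly bounded entropy. Assume that the parameters $(\epsilon_n,\lambda_n)$ are constant, or that $\epsilon_n\to0$. Then a subsequence converges in $C([0,T];\mathcal D'(\R))$ to a solution of \eqref{Be}, respectively of \eqref{B}, and $\cE(\zeta(t),u(t))\le\liminf\cE(\zeta_n(t),u_n(t))$ for all $t$.
\end{proposition}

Let $(\zeta_0,u_0)\in\cH^0$ with $1+\zeta_0\ge0$, and let $(\eta_n)$ be a sequence of nonnegative mollifiers. By convexity, the smooth data
\begin{equation}\label{moll}
\bigl((1-\tfrac1n)\,\eta_n*\zeta_0,\ \eta_n*u_0\bigr)
\end{equation}
have entropy at most $\cE(\zeta_0,u_0)$, and their depth is positive. Theorem \ref{thMTZ} and Proposition \ref{compact} thus produce a global solution with datum $(\zeta_0,u_0)$ and $\cE(\zeta(t),u(t))\le\cE(\zeta_0,u_0)$. We call it a \emph{Schonbek solution}.

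\section{Global well-posedness for bounded depth}

\subsection{Weak-strong uniqueness}
No Lipschitz bound on the velocity is needed in the next proposition.

\begin{proposition}\label{WS}
Let $(\zeta,u)$ and $(\tilde\zeta,\tilde u)$ be solutions of \eqref{Be} on $[0,T]$ with the same datum. If $\zeta$ is bounded and $\tilde w\ge0$, they coincide.
\end{proposition}

\begin{proof}
Set $v=\tilde u-u$ and
\[
\phi(t)=-\int_0^te^{-\epsilon(t-t')g_\lambda}(\tilde u\tilde w-uw)(t')\,dt'.
\]
The operator $e^{-\epsilon tg_\lambda}$ is the convolution with a probability measure. Hence $\phi$ and $\phi_x=\tilde\zeta-\zeta$ belong to $L^\infty(]0,T[;L^1+L^2)$, so that $\phi$ is bounded.

Let $\delta>0$. Mollifying $\tilde u$ in $x$ and adding a constant, we find $b$, bounded with all its $x$-derivatives, such that $0\le b-\tilde u\le\delta$. Since $\tilde w\ge0$,
\begin{equation}\label{sub}
\phi_t+b\phi_x+\epsilon g_\lambda(\phi)=(b-\tilde u)\tilde w-(b-u)w\ge-(\delta+|v|_{L^\infty})|w|_{L^\infty}.
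\end{equation}
Given $t_0\le T$ and $0\le\varphi_0\in C_c^\infty(\R)$, solve $\varphi_t+(b\varphi)_x=\epsilon g_\lambda(\varphi)$ backward in time from $\varphi(t_0)=\varphi_0$. This linear problem has smooth coefficients. Its solution lies in $C([0,t_0];H^\infty)$, is nonnegative, and satisfies $|\varphi(t)|_{L^1}\le|\varphi_0|_{L^1}$. Testing \eqref{sub} against $\varphi$ and letting $\delta\to0$, we obtain
\[
\phi(t_0)\ge-\int_0^{t_0}|v|_{L^\infty}|w|_{L^\infty}\,dt.
\]
The choice $-\delta\le b-\tilde u\le0$ gives the symmetric upper bound. On the other hand, \eqref{v} yields $|v_t|_{L^\infty}\le2|\phi|_{L^\infty}+C|v|_{L^\infty}$. By Gronwall's lemma, $\phi=v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thGWP}}
$\bullet$ \emph{Existence and uniqueness.} The data \eqref{moll} belong to $\mathcal D_R$. By \eqref{amick}, the corresponding smooth solutions satisfy the first bound in \eqref{bounds}, and therefore
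\[
w_t+uw_x+\epsilon g_\lambda(\zeta)=-u_xw\le\bigl(R+(2+\cE_0)t\bigr)w.
\]
Since $g_\lambda(\zeta)\ge0$ at a maximum point of $\zeta$, and $w\to1\le R$ at infinity, the second bound follows. Both pass to the weak limit. Uniqueness follows from Proposition \ref{WS}.

$\bullet$ \emph{Regularity.} If the datum lies in $\cH^s$, $s>1/2$, the local solution of Theorem \ref{thMTZ} has $w\ge0$, because $w$ solves a linear equation that preserves positivity. So it is the solution just constructed. Then $\zeta$ is bounded by \eqref{bounds} and $u_x$ is bounded by \eqref{P}, on bounded time intervals. Hence the solution stays in $\cH^s$.

$\bullet$ \emph{Conservation of entropy.} Let $\epsilon=0$ and $t_0>0$. The pair $(\zeta(t_0-t),-u(t_0-t))$ solves \eqref{B} on $[0,t_0]$ and has bounded depth. By Proposition \ref{WS} it coincides with a Schonbek solution emanating from $(\zeta(t_0),-u(t_0))$. Thus $\cE_0\le\cE(\zeta(t_0),u(t_0))$, and equality holds.

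$\bullet$ \emph{Continuity.} Let $Z_n$ be the solutions in (2), let $Z=(\zeta,u)$, and fix $T>0$. By Proposition \ref{compact} and uniqueness, $Z_n\to Z$ in $C([0,T];\mathcal D')$. By \eqref{bounds} and \eqref{sigma}, all the depths are bounded by some $R'\ge1$ and $Z_n$ is bounded in $\cH^0$. If $t_n\to t$ in $[0,T]$, it follows that $Z_n(t_n)\rightharpoonup Z(t)$ in $\cH^0$. Moreover $\limsup\cE(Z_n(t_n))\le\cE_0=\cE(Z(t))$. Since $\sigma_0''\ge1/R'$ on $]0,R']$,
\[
\frac1{8R'}|Z_n(t_n)-Z(t)|_{\cH^0}^2\le\frac{\cE(Z_n(t_n))+\cE(Z(t))}2-\cE\Bigl(\frac{Z_n(t_n)+Z(t)}2\Bigr).
\]
The right-hand side tends to $0$ by weak lower semicontinuity. Taking $Z_n=Z$ shows that $Z$ is continuous in time, and the general case then gives the uniform convergence. \qed

\section{Non-uniqueness of entropic solutions}

\subsection{A family of smooth data}
For large integers $j$ we set
\begin{gather*}
a_j=e^{j^2},\qquad r_j=e^{-j^3},\qquad m_j=e^{-j^5},\qquad h_j=m_{j+2},\qquad\rho_j=m_j/h_j,\\
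x_j=3r_j,\qquad\ell_j=r_j/a_j,\qquad I_j=[2r_j,4r_j],\qquad t_j=6j^4/a_j,\qquad\tau_j=2j^5/a_j.
\end{gather*}
The $j$-th bump will have mass $m_j$, width $h_j$ and height of order $\rho_j$. It will sit near $x_j$, where the velocity has slope $a_j$. Since $m_{j+1}/m_j=e^{-5j^4+O(j^3)}$, we have as $j\to\infty$
\begin{equation}\label{par}
a_j\tau_{j+1}\to0,\qquad m_{j+1}e^{-a_jt_j}=o(h_j),\qquad h_j=o\bigl(m_{j+1}r_{j+1}^2a_{j+1}^{-3}\bigr).
\end{equation}
Moreover, $a_j$, $1/r_j$, $\rho_j$ and $e^{a_jt_j}$ are smaller than any fixed negative power of $m_j$ for $j$ large. We use this last fact without further mention.

We fix three smooth functions:
\begin{itemize}
\item $\beta\ge0$, even, not identically zero, supported in $\{1\le|x|\le2\}$;
\item $\omega\ge0$, supported in $[-1,0]$, with $\int\omega=1$;
\item $\psi$, odd, with $0\le\psi'\le1$, $\psi(z)=z$ on $[0,1]$ and $\psi'=0$ on $[2,\infty[$.
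\end{itemize}
In this section the constants $C,\gamma>0$ depend only on $\beta,\omega,\psi,\chi$. We fix $T\in\,]0,1[$ small in terms of these constants, and then an integer $J$ large in terms of these constants and $T$.

For $N>J$ and $p=(p_j)_{J\le j\le N}$ with $|p_j-x_j|\le2\ell_j$, we consider the data
\begin{equation}\label{data}
\zeta_0=\beta+\sum_{j=J}^N\omega_j,\qquad u_0=\sum_{j=J}^NU_j,
\end{equation}
where $\omega_j$ is even, $U_j$ is odd, and for $x\ge0$
\[
\omega_j(x)=\rho_j\,\omega\Bigl(\frac{x-p_j}{h_j}\Bigr),\qquad U_j(x)=r_j\,\psi\Bigl(\frac{x-x_j}{\ell_j}\Bigr)\chi\Bigl(\frac{x-x_j}{r_j}\Bigr).
\]
On $\R_+$ the supports of the $U_j$ lie in the disjoint intervals $[r_j,5r_j]$. We have $|u_0|\le2|x|$, $u_0'\ge-C$, and for $J\le j\le N$
\begin{equation}\label{u0}
\begin{gathered}
u_0=a_j(x-x_j)\ \text{ if }|x-x_j|\le\ell_j,\qquad u_0\ge r_j\ \text{ on }[x_j+\ell_j,4r_j],\\
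0\le u_0'\le a_j\ \text{ on }I_j.
\end{gathered}
\end{equation}
For $0\le s<1/2$, scaling gives
\begin{equation}\label{size}
|\omega_j|_{H^s}+|U_j|_{H^{s+1}}\le C\bigl(\rho_jh_j^{\frac12-s}+a_j\ell_j^{\frac12-s}+r_j^{\frac12-s}\bigr),
\end{equation}
and the right-hand side is summable. In particular $\cE(\zeta_0,u_0)\le C$.

Let $(\zeta,u)$ be the global smooth solution of \eqref{B} with the data \eqref{data}. By uniqueness $\zeta$ is even and $u$ is odd, so we mostly work on $x\ge0$. Let $X(t,y)$ be the flow of $u$ and $Y(t,\cdot)=X(t,\cdot)^{-1}$. We split the depth into a background and bumps:
\[
w=w^b+\sum_{j=J}^Nw^j,\qquad w^b=(1+\beta(Y))Y_x,\qquad w^j=\omega_j(Y)Y_x.
\]
Each piece solves $f_t+(uf)_x=0$, and $\int_0^\infty w^j\,dx=m_j$.

\subsection{A priori estimates}
All the estimates of this subsection are uniform in $N$ and $p$.

\begin{lemma}\label{apriori}
For $0\le t\le T$ and $x\ge0$ the following holds.
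\begin{enumerate}
\item[(a)] $0<Y_x\le C$, $w^b\le C$, $w^j\le C\rho_j$, $|u|\le Cx$ and $|u-u_0|\le x/16$.
\item[(b)] $u_t\le-\gamma x$ if $x\le T$. For $j\ge J$, the half-lines $[r_j,\infty[$ and $[5r_j,\infty[$ are invariant under the backward flow.
\item[(c)] If $|y-x_j|\le3\ell_j$, then $|X(t,y)-x_j|\le3\ell_j+Cr_jt$. In particular $X(t,y)\in I_j$, and $w^j(t)$ is supported in $\pm I_j$.
\item[(d)] $\int_0^Tw^j(t,x)\,dt\le m_j^{1/3}$ and $|u_x-u_0'|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{amick}, $u_x\ge-C$. This gives the bounds on $Y_x$, $w^b$ and $w^j$, and also $Y\le Cx$. Since $\omega_j=0$ on $[0,r_j]$,
\begin{equation}\label{mass}
\int_0^xw\,dx'=\int_0^Y(1+\zeta_0)\,dy\le Y\Bigl(1+\sum_{j\ge J}\frac{m_j}{r_j}\Bigr)+\int_0^Y\beta\,dy\le Cx.
\end{equation}
As $u_t(t,0)=0$, \eqref{P} gives
\begin{equation}\label{ut}
u_t(t,x)=\int_0^x\Bigl(w+\frac{u^2}2-P\Bigr)dx'.
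\end{equation}
Thus $|u_t|\le Cx$ and $|u-u_0|\le Ctx$, which completes the proof of (a). The bound $|u|\le Cx$ implies (c), as well as $Y\le e^{Ct}x$.

(b) Set $2\gamma=K*\beta(0)>0$, so that $P(0,0)\ge1+2\gamma$. Both $P_x$ and $P_t=-K'*(uw)+K*(uu_t)$ are bounded by $C$, in view of \eqref{amick}. For $x\le T$ we have $Y\le1$, so the integral of $\beta$ in \eqref{mass} vanishes. Then \eqref{ut} gives
\[
u_t\le x\Bigl(-2\gamma+CT+C\sum_{j\ge J}\frac{m_j}{r_j}\Bigr)\le-\gamma x.
\]
Since $u_0$ vanishes at $r_j$ and $5r_j$, we get $u\le0$ at these points. This proves the invariance.

(d) We may assume that $x\in I_j$. The function $\Phi^j(t)=\int_0^xw^j\,dx'$ takes its values in $[0,m_j]$, and its derivative is $-uw^j(t,x)$. Let $\delta=m_j^{1/2}$. By (b), the sets of times where $u(t,x)>\delta$ and where $u(t,x)<-\delta$ are intervals. On each of them, $\int w^jdt\le m_j/\delta$. The remaining set has length at most $\delta/(\gamma r_j)$. Therefore
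\[
\int_0^Tw^j\,dt\le\frac{2m_j}\delta+\frac{C\rho_j\delta}{r_j}\le m_j^{1/3}.
\]
The bound on $u_x-u_0'$ follows by integrating \eqref{P} in time.
\end{proof}

The next estimate is needed only for the regularity of the limits and the strength of the convergence. It is proved in the Appendix.

\begin{proposition}\label{sobolev}
For every $s<1/2$, the solutions $(\zeta,u)$ are bounded in $C([0,T];\cH^s)$, uniformly in $N$ and $p$.
\end{proposition}

We now balance all the bumps at once.

\begin{lemma}\label{balance}
For each $N>J$ there exists $p=p^N$ such that
\begin{equation}\label{bal}
|X(t,p_j)-x_j|\le\ell_j/2\qquad\text{for }0\le t\le T,\quad J\le j\le N.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{u0} and Lemma \ref{apriori}(a), $\pm u(t,x_j\pm\ell_j/2)\ge r_j/4$ for all $t\le T$ and all $p$. So a trajectory that reaches an endpoint of $[x_j-\ell_j/2,x_j+\ell_j/2]$ leaves this interval and does not return. The map $p\mapsto(X(T,p_j)-x_j)_j$ is continuous on the product of these intervals, by Theorem \ref{thMTZ}. Its $j$-th component has the sign $\pm$ on the face $p_j=x_j\pm\ell_j/2$. By the Poincar\'e--Miranda theorem \cite{Kul}, such a map has a zero, and this zero satisfies \eqref{bal}.
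\end{proof}

\subsection{The cascade}
Fix $N>J$ and let $(\zeta,u)$ be the solution associated with $p=p^N$. By \eqref{bal}, its $j$-th bump stays to the left of $x_j+\ell_j/2$. We move only the smallest bump: let $(\tilde\zeta,\tilde u)$, with flow $\tilde X$, be the solution associated with
\[
\tilde p_N=x_N+2\ell_N,\qquad\tilde p_j=p_j\quad\text{for }j<N.
\]

\begin{proposition}\label{cascade}
For $J\le j<N$,
\begin{equation}\label{gap}
\int_0^{x_j+\ell_j}(\tilde\zeta-\zeta)(\tau_j,x)\,dx\le-\frac{m_j}2.
\end{equation}
\end{proposition}

\begin{proof}
We prove by downward induction that the $j$-th bump of the perturbed solution has left to the right by the time $\tau_j$:
\begin{equation}\tag{$H_j$}
\tilde X(\tau_j,\tilde p_j-h_j)\ge x_j+\ell_j.
\end{equation}
By \eqref{u0} and Lemma \ref{apriori}(a),
\begin{equation}\label{speed}
\tilde u\ge\tfrac34r_j\quad\text{on }[0,T]\times[x_j+\ell_j,4r_j].
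\end{equation}
Thus $(H_N)$ holds. Let $J\le j<N$, assume $(H_{j+1})$, and write
\[
m=m_{j+1},\qquad r=r_{j+1},\qquad\tau=\tau_{j+1}.
\]
Set $v=\tilde u-u$ and introduce the odd functions
\[
\phi^b=\int_0^x(\tilde w^b-w^b)\,dx',\qquad\phi^k=\int_0^x(\tilde w^k-w^k)\,dx'.
\]
Then \eqref{v} holds with $\phi=\phi^b+\sum_k\phi^k$. We will estimate the nondecreasing functions
\begin{gather*}
V(t)=\sup_{t'\le t}|v(t')|_{L^\infty},\qquad W(t)=\sup_{t'\le t}\,\sup_{x\ge5r}|v(t',x)|,\\
\theta_k(t)=\sup_x\int_0^t|\phi^k(t',x)|\,dt'.
\end{gather*}
The contribution of $\phi^k$ to $v(t)$ in \eqref{v} is at most $2\theta_k(t)$ in absolute value.

\smallskip
$\bullet$ \emph{Step 1: upper bounds for $t\le\tau_j$.} The background satisfies $\phi^b_t+\tilde u\phi^b_x=-vw^b$ and $\phi^b(0)=0$. Integrating along the flow of $\tilde u$ and using Lemma \ref{apriori}(a),(b), we get
\begin{equation}\label{phib}
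|\phi^b(t)|_{L^\infty}\le CtV(t),\qquad\sup_{x\ge5r}|\phi^b(t,x)|\le CtW(t).
\end{equation}
For every $k$ we have the trivial bound $\theta_k(t)\le tm_k$. For $k\le j$ there is a better one, because the $k$-th bumps of the two solutions coincide at $t=0$. Let $D_k(t)$ be the maximum of $|\tilde X(t',y)-X(t',y)|$ over $t'\le t$ and $y\in[p_k-h_k,p_k]$. These trajectories stay in $I_k\subset[5r,\infty[$, where $|u_x|\le a_k+C$. Hence
\[
D_k(t)\le C\int_0^te^{a_k(t-t')}W(t')\,dt'.
\]
A particle contributes to $\phi^k(t',x)$ only if $x$ lies between its two positions. So for $t'\le t$ the quantity $|\phi^k(t',x)|$ is at most the integral of $w^k(t')$ over $[x-D_k(t),x+D_k(t)]$. By Lemma \ref{apriori}(d),
\begin{equation}\label{theta}
\theta_k(t)\le2m_k^{1/3}D_k(t)\le Cm_k^{1/3}\int_0^te^{a_k(t-t')}W(t')\,dt',\qquad k\le j.
\end{equation}
For $k<j$ we have $a_k\tau_j\le1$ by \eqref{par}. Thus
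\begin{equation}\label{others}
\sum_{k<j}\theta_k(t)\le CtW(t),\qquad\theta_{j+1}(t)\le tm,\qquad\sum_{k\ge j+2}\theta_k(t)\le2th_j.
\end{equation}
We integrate \eqref{v} in time and absorb the term $CtV(t)$ in the left-hand side, to obtain
\begin{equation}\label{V0}
V(t)\le Ctm+C\theta_j(t)\le Ctm_j.
\end{equation}
Let $M=\sup_{t\le\tau_j}e^{-a_jt}V(t)$. By \eqref{theta}, $\theta_j(t)\le Cm_j^{1/3}te^{a_jt}M$. Then \eqref{V0} gives $M\le Cm+Cm_j^{1/3}M$, so that $M\le Cm$ and
\begin{equation}\label{V1}
V(t)\le Ctm\bigl(1+m_j^{1/3}e^{a_jt}\bigr)\qquad\text{for }t\le\tau_j.
\end{equation}
On the shorter interval $[0,t_j]$ these bounds yield
\begin{equation}\label{V2}
V(t)\le Ctm,\qquad\theta_j(t)\le th_j\qquad\text{for }t\le t_j.
\end{equation}

\smallskip
$\bullet$ \emph{Step 2: the push exerted by the $(j+1)$-th bump.} We claim that
\begin{equation}\label{push}
v(t,x)\ge mr^2\Bigl(\frac{t^2}4-C\tau t\Bigr)\qquad\text{for }t\le t_j,\quad x\in I_j.
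\end{equation}
Write $v=v^\sharp+v^\flat$, where
\[
v^\sharp(t)=\int_0^t\bigl(\phi^{j+1}-K*\phi^{j+1}\bigr)\,dt'.
\]
Note that, for $f$ odd and $x>0$,
\begin{equation}\label{odd}
K*f(x)=\int_0^\infty e^{-\max(x,y)}\sinh(\min(x,y))\,f(y)\,dy.
\end{equation}
Since $\ell_{j+1}\le r\tau$, Lemma \ref{apriori}(c) shows that $\phi^{j+1}(t)$ is supported in $\pm I_{j+1}$ and that
\begin{equation}\label{L1}
|\phi^{j+1}(t)|_{L^1}\le Cmr(t+\tau).
\end{equation}
For $x\ge5r$ we therefore have
\[
v^\sharp(t,x)=e^{-x}\int_0^tS(t')\,dt',\qquad S(t)=-\int_{I_{j+1}}\sinh y\;\phi^{j+1}(t,y)\,dy,
\]
and $|S(t)|\le Cmr^2(t+\tau)$.

Let $t\ge\tau$. By $(H_{j+1})$ and \eqref{speed}, the $(j+1)$-th bump of the perturbed solution lies to the right of $x_{j+1}+\ell_{j+1}+\frac34r(t-\tau)$. That of the reference solution lies to the left of $x_{j+1}+\ell_{j+1}$. So $\phi^{j+1}(t)\le0$ on $\R_+$, and $\phi^{j+1}(t)=-m$ on a subinterval of $I_{j+1}$ of length $\frac34r(t-\tau)$. It follows that $S(t)\ge mr^2(t-C\tau)$. This also holds for $t\le\tau$, by the bound on $|S|$. Consequently
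\begin{equation}\label{sharp}
|v^\sharp|\le Cmr^2t(t+\tau)\ \text{ for }x\ge5r,\qquad v^\sharp\ge mr^2\Bigl(\frac{t^2}3-C\tau t\Bigr)\ \text{ on }I_j.
\end{equation}

We turn to $v^\flat$, for $t\le t_j$. By \eqref{par}, $h_j\le mr^2\tau$. From \eqref{v}, \eqref{phib}, \eqref{others} and \eqref{V2} we first get
\[
|v^\flat(t)|_{L^\infty}\le CtV(t)+Cth_j\le Cmt(t+\tau).
\]
With \eqref{L1}, this gives $|v(t)|_{L^1(0,5r)}\le Cmrt(t+\tau)$. Now let $x\ge5r$, and split the convolutions at $|y|=5r$. By \eqref{odd}, \eqref{phib} and \eqref{V2},
\[
|\phi^b-K*\phi^b|(t,x)\le CtW(t)+Cr^2tV(t)\le CtW(t)+Cmr^2t^2.
\]
Since $|\bar u|\le Cr$ on $[-5r,5r]$,
\[
|K'*(\bar uv)|(t,x)\le CW(t)+Cr|v(t)|_{L^1(0,5r)}\le CW(t)+Cmr^2t(t+\tau).
\]
The bumps $k\ne j+1$ contribute at most $CtW(t)+Cth_j$ to $v^\flat$. Altogether,
\[
|v^\flat(t,x)|\le CtW(t)+Cmr^2t(t^2+\tau)\qquad\text{for }x\ge5r.
\]
Combined with \eqref{sharp}, this gives $W(t)\le Cmr^2t(t+\tau)$, and then $|v^\flat|\le Cmr^2t(t^2+\tau)$ for $x\ge5r$. The claim \eqref{push} follows from \eqref{sharp}.

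\smallskip
$\bullet$ \emph{Step 3: amplification.} Set
\[
z(t)=\tilde X(t,p_j-h_j)-X(t,p_j),\qquad z(0)=-h_j.
\]
Let $t^*$ be the first time at which $|\tilde X(t,p_j-h_j)-x_j|=\ell_j$, with $t^*=\tau_j$ if this does not occur before $\tau_j$. On $[0,t^*]$, \eqref{u0}, \eqref{bal} and Lemma \ref{apriori}(d) give
\[
z'=\alpha(t)z+f(t),\qquad|\alpha-a_j|\le C,\qquad f(t)=v\bigl(t,\tilde X(t,p_j-h_j)\bigr).
\]
With $A(t)=\int_0^t\alpha$ we have $\frac12e^{a_jt}\le e^{A(t)}\le2e^{a_jt}$ and
\[
e^{-A(t)}z(t)=-h_j+\int_0^te^{-A}f\,dt'.
\]
By \eqref{V1}, $|z(t)|\le Cme^{a_jt}$. This is less than $\ell_j/2$ for $t\le t_j$, so $t^*>t_j$. By \eqref{push} and \eqref{par},
\[
\int_0^{t_j}e^{-A}f\,dt'\ge\frac{mr^2}{a_j^3}\Bigl(\frac18-Ca_j\tau\Bigr)\ge3h_j,
\]
whereas \eqref{V1} and \eqref{par} give
\[
\int_{t_j}^{t^*}e^{-A}|f|\,dt'\le Cm\bigl(e^{-a_jt_j}+m_j^{1/3}\bigr)\le h_j.
\]
Hence $z(t^*)\ge\frac12h_je^{a_jt^*}$. Since $|z(t^*)|\le2\ell_j$ and $h_je^{a_j\tau_j}\ge1$, we must have $t^*<\tau_j$. Since $z(t^*)>0$, the exit takes place at $x_j+\ell_j$. In view of \eqref{speed}, this proves $(H_j)$.

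Finally, at the point $(\tau_j,x_j+\ell_j)$ we have $\phi^j=-m_j$ by $(H_j)$ and \eqref{bal}, and $\phi^k=0$ for $k\ne j$. Moreover $|\phi^b|\le C\tau_j^2m_j$ there, by \eqref{phib} and \eqref{V0}. This proves \eqref{gap}.
\end{proof}

\subsection{Proof of Theorem \ref{thNU}}
$\bullet$ \emph{Compactness.} We first check that the solutions with data \eqref{data} form a relatively compact subset of $C([0,T];\cH^s)$ for each $s<1/2$. They are bounded in these spaces by Proposition \ref{sobolev}, and their time derivatives are bounded in $H^{-1}\times L^2$. This gives compactness locally in $x$. The flux in \eqref{local} is bounded in $L^1$ and the data are supported in $[-2,2]$. Testing \eqref{local} against $1-\chi(x/L)$, $L\ge2$, shows that the entropy contained in $\{|x|\ge2L\}$ is $O(1/L)$. In that region $w\le C$, so the entropy controls the $\cH^0$ norm by \eqref{sigma}. We obtain compactness in $C([0,T];\cH^0)$, and conclude by interpolation.

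Every limit is a solution of \eqref{B} that conserves $\cE$. On $\{|x|\ge r_j\}$, Lemma \ref{apriori}(b),(d) gives $w\ge Y_x\ge e^{-(a_j+C)T}$, so the depth of the limit is positive a.e.

$\bullet$ \emph{Conclusion.} Take a sequence $N\to\infty$ along which $p_j^N$ converges for every $j$. By \eqref{size}, the data associated with $p^N$ converge in all the spaces $\cH^s$, $s<1/2$. Their limit $(\zeta_0,u_0)$ is given by \eqref{data} with infinite sums, and it has the stated properties. It is small in a given $\cH^s$ if we choose $\beta$ small, and then $J$ large. Again by \eqref{size}, the limit datum is unchanged if the last coordinate $p_N^N$ is replaced by any other admissible value.

Passing to the limit along a subsequence in Proposition \ref{cascade}, we obtain two solutions with datum $(\zeta_0,u_0)$ that satisfy \eqref{gap} for all $j\ge J$. Since $\tau_j\to0$, they differ on every interval $[0,T']$.

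Now let $\tilde p_N$ vary from $p_N^N$ to $x_N+2\ell_N$. The left-hand side of \eqref{gap} with $j=J$ depends continuously on $\tilde p_N$, so it takes every value $\mu\in[-m_J/2,0]$. For each $\mu$, a further extraction gives a solution with datum $(\zeta_0,u_0)$ for which this quantity equals $\mu$. These solutions are pairwise distinct. \qed

\section{The endpoint $s=1/2$}

In this section we prove Theorem \ref{thEnd}. We use the classical inequality
\begin{equation}\label{trud}
|f|_{L^q}\le C\sqrt q\,|f|_{H^{1/2}},\qquad2\le q<\infty.
\end{equation}
The constants may depend on the solutions under consideration.

\subsection{Uniqueness}
Let $(\zeta,u)$ and $(\tilde\zeta,\tilde u)$ be two solutions in $L^\infty(]0,T[;\cH^{1/2})$ with the same datum. Set $v=\tilde u-u$ and $\phi=-\int_0^t(\tilde u\tilde w-uw)\,dt'$. Then $\phi_x=\tilde\zeta-\zeta$, so $\phi$ and $v$ are bounded in $H^1$, and
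\[
\phi_t+\tilde u\phi_x=-vw.
\]
Together with \eqref{v} and \eqref{trud}, this shows that $y=|\phi|_{L^2}^2+|v|_{L^2}^2$ satisfies
\[
y'\le Cy+\int_\R(|\tilde u_x|+|\zeta|)(\phi^2+v^2)\,dx\le C\sqrt q\;y^{1-1/q}.
\]
As $y(0)=0$, we get $y(t)\le(Ct/\sqrt q)^q$, which tends to $0$ as $q\to\infty$.

\subsection{Non-existence}
For $\kappa>0$ let
\[
u_0(x)=-\kappa\,x\,\bigl|\ln|x|\bigr|^{1/3}\chi(4x).
\]
Then $u_0\in H^{3/2}$. Indeed, $u_0'$ is the trace of a radial function in $H^1(\R^2)$, because $\int_0^{1/2}|\ln x|^{-4/3}dx/x<\infty$. Suppose that a solution in $L^\infty(]0,T[;\cH^{1/2})$ has the datum $(0,u_0)$. By uniqueness, $\zeta$ is even and $u$ is odd.

Set $\Phi=\int_0^xw\,dx'$. For $0<x\le e^{-2}$, H\"older's inequality and \eqref{trud} with $q=|\ln x|$ give
\begin{equation}\label{Phi}
|\Phi(t,x)|\le Cx|\ln x|^{1/2}.
\end{equation}
By \eqref{ut}, $u_t$ obeys the same bound. Therefore
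\begin{equation}\label{ulog}
\bigl|u(t,x)+\kappa x|\ln x|^{1/3}\bigr|\le Ctx|\ln x|^{1/2}.
\end{equation}
Let $n$ be large and let $X$ be an integral curve of the continuous field $u$ with $X(0)=e^{-n}$. By \eqref{ulog}, $L=-\ln X$ satisfies $|L'-\kappa L^{1/3}|\le CtL^{1/2}$. On $[0,n^{-1/4}]$ we thus have $n/2\le L\le2n$ and $L'\ge\frac\kappa2n^{1/3}$. Hence
\begin{equation}\label{squeeze}
X(n^{-1/4})\le\exp\Bigl(-n-\frac\kappa2n^{1/12}\Bigr).
\end{equation}

Next, $\Phi$ is constant along $X$. To see this, note that $\Phi_t=-uw$ by parity. Let $\Phi^\delta$ be the mollification of $\Phi$ in $x$ at scale $\delta$. Since $u_x$ and $\zeta$ are bounded in $L^4$,
\[
|\Phi^\delta_t+u\Phi^\delta_x|(t,x)\le\frac C\delta\int_{|x'-x|\le\delta}|u(t,x)-u(t,x')|\,|w(t,x')|\,dx'\le C\delta^{1/2},
\]
and we let $\delta\to0$. Now \eqref{Phi} and \eqref{squeeze} yield
\[
e^{-n}=\Phi\bigl(n^{-1/4},X(n^{-1/4})\bigr)\le C\sqrt n\,\exp\Bigl(-n-\frac\kappa2n^{1/12}\Bigr),
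\]
which is false for $n$ large. As $\kappa$ is arbitrary, the theorem is proved. \qed

\begin{remark}
With Proposition \ref{WS} in place of the first part of Theorem \ref{thEnd}, the same proof shows that no entropic solution with this datum has bounded depth. So the lower bound on $u_0'$ is needed for the depth to stay bounded in Theorem \ref{thGWP}. We do not know whether a datum with bounded depth, or a datum in $\cH^{1/2}$, can have two entropic solutions with unbounded depth outside $L^\infty(]0,T[;\cH^{1/2})$.
\end{remark}

\section{Blow-up for negative depth}

We prove Theorem \ref{thBU}. As long as the solution exists in $\cH^2$, $w$ is even and $u$ is odd. Since $w$ solves a continuity equation with Lipschitz velocity, $\mu=\frac12\int_\R w_-\,dx$ is constant in time. Hence $P\ge-\mu$.

At the origin, $w_t=-u_xw$, so $w(t,0)$ stays negative. Set $y(t)=\ln(-w(t,0))$ and $y_0=y(0)$. By \eqref{P},
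\[
y'=-u_x(t,0),\qquad y''=e^y+P(t,0)\ge e^y-\mu.
\]
Since $y'(0)\ge0$ and $e^{y_0}-\mu=d>0$, the function $y$ is increasing, and $y''\ge d\,e^{y-y_0}$. Multiplying by $y'$ and integrating gives $(y')^2\ge2d(e^{y-y_0}-1)$. The lifespan is therefore at most
\[
\frac1{\sqrt{2d}}\int_0^\infty\frac{dz}{\sqrt{e^z-1}}=\frac\pi{\sqrt{2d}}.
\]
If $\zeta_0=-Ae^{-x^2}$ with $A>1$, then $(1+\zeta_0)_-\le(A-1)e^{-x^2}$, so $d\ge(A-1)(1-\sqrt\pi/2)>0$. If $A\le1$, the solution is global and smooth by Theorem \ref{thGWP}. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{compact}}
The sequence $u_n$ is bounded in $H^1$, and $\partial_tu_n$ is bounded in $L^\infty$ by \eqref{amick}. So a subsequence converges locally uniformly. By \eqref{sigma}, $\zeta_n(t)$ is bounded in $L^1+L^2\subset H^{-1}$, and by the equation $\partial_t\zeta_n$ is bounded in $H^{-3}$. So a subsequence converges weakly in $H^{-1}$, uniformly in $t$. As $\sigma_0$ is superlinear, the Dunford--Pettis theorem shows that for each $t$ the convergence also holds weakly in $L^1_{loc}$. We can thus pass to the limit in all the terms of \eqref{Be}, including $u_n\zeta_n$. The last assertion follows from the convexity of $\cE$. \qed

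\subsection{Proof of Proposition \ref{sobolev}}
$\bullet$ \emph{$L^1$ bounds.} We have
\[
\zeta_t+(u\zeta)_x=-u_x,\qquad\partial_tu_x=(1-K*)(\zeta+u^2/2).
\]
View this as a linear system for $(\zeta,u_x)$ with a given smooth coefficient $u$ and a given source $u^2$. By Picard iteration, $\zeta$ and $u_x$ belong to $C([0,T];W^{1,1})$. Moreover,
\[
\frac d{dt}|\zeta|_{L^1}\le|u_x|_{L^1},\qquad\frac d{dt}|u_x|_{L^1}\le2|\zeta|_{L^1}+C.
\]
Hence $|\zeta|_{L^1}\le C$ and $|u_t|_{L^1}\le C$. Since $w^b\le C$, also $|w^b-1|_{L^2}\le C$.

\smallskip
$\bullet$ \emph{Total variation away from the origin.} Fix $j\ge J$ and set
\[
\Omega=[r_j,\infty[,\qquad Q=\sup_{t\le T}|u_{xx}(t)|_{L^1(\Omega)}<\infty.
\]
We will show that $Q\le Ca_j$. Note that $|u_0''|_{L^1(\Omega)}\le Ca_j$, and that only the bumps $k\le j$ meet $\Omega$. We have
\[
Y_x(t,X(t,y))=\exp\Bigl(-\int_0^tu_x(t',X(t',y))\,dt'\Bigr)\le C.
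\]
Differentiating in $y$ and using the backward invariance of $\Omega$, we obtain
\begin{equation}\label{TV}
|w^b_x(t)|_{L^1(\Omega)}\le C(1+Q),\qquad\int_0^\infty\sup_{t\le T}\bigl|\partial_y[w^k(t,X(t,y))]\bigr|\,dy\le C\rho_k(1+Q)
\end{equation}
for $k\le j$. Since $u_{xxt}=w_x+uu_x+u_t$, it follows that
\begin{equation}\label{Q}
Q\le Ca_j+CT(1+Q)+\sum_{k\le j}\,\sup_{t\le T}\Bigl|\int_0^tw^k_x\,dt'\Bigr|_{L^1(\R_+)}.
\end{equation}

To bound the $k$-th term, set $\delta=m_k^{1/3}$ and $f(z)=(1-\chi(z/\delta))/z$. Then $|f|\le\delta^{-1}$ and $|f'|\le C\delta^{-2}$. The continuity equation for $w^k$ gives
\[
w^k_x=\chi(u/\delta)\,w^k_x-\partial_t\bigl(f(u)w^k\bigr)+\bigl(f'(u)u_t-f(u)u_x\bigr)w^k.
\]
On $I_k$ we have $|u_x|\le a_k+C$, so the last two terms contribute at most $Cm_k(\delta^{-2}+a_k\delta^{-1})\le Cm_k^{1/3}$. For the first term, consider a trajectory of the $k$-th bump. Whenever $|u|\le2\delta$ along it, Lemma \ref{apriori}(b) gives
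\[
\frac d{dt}u(t,X(t,y))=u_t+uu_x\le-2\gamma r_k+2\delta(a_k+C)\le-\gamma r_k.
\]
The trajectory therefore spends a total time at most $4\delta/(\gamma r_k)$ in $\{|u|\le2\delta\}$. Changing variables $x=X(t,y)$ and using \eqref{TV}, we get
\[
\int_0^T\!\!\int_0^\infty\chi(u/\delta)\,|w_x^k|\,dx\,dt\le\frac{C\delta\rho_k}{r_k}(1+Q).
\]
So the $k$-th term in \eqref{Q} is at most $m_k^{1/4}(1+Q)$. As $T$ is small and $J$ is large, we conclude that $Q\le Ca_j$. By \eqref{TV},
\begin{equation}\label{TV2}
|w^b_x(t)|_{L^1(\{|x|\ge r_j\})}\le Ca_j,\qquad|w^j_x(t)|_{L^1}\le C\rho_ja_j.
\end{equation}

\smallskip
$\bullet$ \emph{Interpolation.} Let $0\le s<\nu<1/2$ and $\Delta_zf=f(\cdot+z)-f$. If $r_j\le|z|<r_{j-1}$ with $j>J$, then \eqref{TV2} and $w^b\le C$ give
\[
|\Delta_zw^b|_{L^2}^2\le C|\Delta_zw^b|_{L^1}\le C(a_j|z|+r_j)\le C_\nu|z|^{2\nu},
\]
because $a_jr_{j-1}^{1-2\nu}$ is bounded. For $|z|\ge r_J$ we use $|w^b-1|_{L^2}\le C$. Thus $w^b-1$ is bounded in the Besov space $B^\nu_{2,\infty}$. Similarly, $|w^j|_{L^2}^2\le C\rho_jm_j$ and
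\[
|\Delta_zw^j|_{L^2}^2\le C\rho_j\min(m_j,\rho_ja_j|z|)\le C\rho_j^2a_jm_j^{1-2\nu}|z|^{2\nu}.
\]
The norms of the $w^j$ in $B^\nu_{2,\infty}$ are therefore dominated by a summable sequence. Hence $\zeta$ is bounded in $B^\nu_{2,\infty}\subset H^s$. By \eqref{P}, $u_t$ is bounded in $H^{s+1}$, and by \eqref{size} so is $u$. \qed

\end{document}
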